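# Projections in Hecke algebras and the Donald–Flanigan conjecture for $S_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gerstenhaber and Schaps that the Hecke algebra of $S_n$ is a direct sum of full matrix algebras once the quantum factorial of $n$ is inverted. The blocks are split off one at a time, and every rank we need is read off at $q=1$. The same induction gives orthogonal bases, indexed by standard tableaux, whose norms are units.

## 1. Introduction

This paper gives a new proof that the Hecke algebra of the symmetric group splits over the smallest possible ring of coefficients. The proof requires no formulas for the irreducible representations. It rests on two observations: the rank of an idempotent matrix does not depend on $q$, and the image of a symmetric idempotent matrix of rank one is spanned by a vector whose norm is a unit.

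Write $i_{q^2}=1+q^2+\dots+q^{2i-2}$ and $n_{q^2}!=1_{q^2}2_{q^2}\cdots n_{q^2}$. Our coefficient ring is
$$R=\mathbb Z[q,q^{-1},1/n_{q^2}!].$$
It is a localization of $\mathbb Z[q]$, hence a unique factorization domain. The **Hecke algebra** $\mathcal H_n$ is generated over $\mathbb Z[q,q^{-1}]$ by elements $T_s$, one for each transposition $s=(i,i+1)$, subject to the braid relations and $T_s^2=(q-q^{-1})T_s+1$. It has a basis $T_w$, $w\in S_n$, with $T_1=1$ and $T_sT_w=T_{sw}$ whenever $\ell(sw)>\ell(w)$. Here $\ell$ counts inversions.

**Theorem 1.1** (Gerstenhaber–Schaps [GS]). *There is an isomorphism of $R$-algebras*
$$R\otimes\mathcal H_n\cong\bigoplus_{\lambda}\operatorname{Mat}_{f_\lambda}(R),$$
*where $\lambda$ runs over the partitions of $n$ and $f_\lambda$ is the number of standard tableaux of shape $\lambda$.*

No rational prime is invertible in $R$. This matters for the Donald–Flanigan conjecture, which asks for a separable deformation of every modular group algebra. The following notion from [GS] treats all primes together.

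**Definition.** A *global solution* to the Donald–Flanigan problem for a finite group $G$ consists of a $\mathbb Z[[t]]$-algebra deforming $\mathbb ZG$ and a multiplicative set $S\subset\mathbb Z[[t]]$. Inverting $S$ must make the algebra separable, and no prime divisor of $\#G$ may belong to $S$.

**Corollary 1.2.** *For $q=1+t$, the algebra $\mathbb Z[[t]]\otimes\mathcal H_n$ and the powers of $n_{q^2}!$ form a global solution for $S_n$.*

There are three established approaches to results of this kind. Hoefsmit [Hoe] and Wenzl [W] write down seminormal matrices, cf. also [R]. One must then verify the braid relations, prove the representations irreducible and distinct, and count dimensions. The approach of Dipper–James [DJ] and Murphy [Mu], put in general form by Mathas [Ma], needs a standard basis, the triangular action of the Jucys–Murphy elements on it, and the separation of tableaux by their contents. Gerstenhaber and Schaps construct highest weight vectors for $U_qsl_d$ by recursively defined lowering operators; for recent work in that direction see [DGM]. In each case one finds out which denominators occur by calculating them.

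Here the only calculation with the Hecke relations is the inspection of one $2\times2$ matrix. Unique factorization then shows that everything we divide by is a unit. We assume nothing about the representations of $\mathcal H_n$, even over $\mathbb Q(q)$. The textbook facts we need about $\mathbb QS_n$ are recalled, with proof, in §2. The new argument is in §§3–4.

Several ingredients have a history. Comparison with $q=1$ goes back to Tits, and multiplicities in induced modules are used to study generic Hecke algebras over fields in [CIK, BC]. The ideals generated by $q$-symmetrizers are those of Murphy [Mu]. Our way of splitting them off is an elementary integral form of the familiar fact that a symmetric quasi-hereditary algebra is semisimple; for quasi-heredity over rings see [CPS, C]. Cutting a module into lines along a chain of subalgebras is the Gelfand–Tsetlin method [OV, DLS], in which semisimplicity is usually a hypothesis. The self-adjointness of the generators is already exploited in [GS].

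## 2. The rational representations of $S_n$

We identify $S_{n-1}$ with the stabilizer of $1$ in $S_n$. Write $\nu\to\lambda$ if the partition $\lambda$ arises from $\nu$ by adding one box. A standard tableau $\tau$ of shape $\lambda$ is the same as a chain $(1)=\lambda^{(1)}\to\dots\to\lambda^{(n)}=\lambda$. Omitting the last term gives a tableau $\tau'$.

Fix $N\ge n$, view partitions as vectors in $\mathbb Z^N$, and order these lexicographically. For $\alpha\in\mathbb Z^N$ with sum $n$, let $M^\alpha$ be the rational permutation module on the words in which each letter $i$ occurs $\alpha_i$ times. It is zero if some $\alpha_i<0$, and its character $\eta^\alpha$ does not depend on the order of the $\alpha_i$. For a partition $\lambda$, the module $M^\lambda$ is induced from the trivial module of the Young subgroup $S_\lambda=S_{\lambda_1}\times S_{\lambda_2}\times\cdots$.

The following is classical [Ja, 4.12, 4.13, 9.2]. We include Frobenius's argument for completeness.

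**Theorem 2.1.** *The simple $\mathbb QS_n$-modules can be labelled $S^\lambda$, one for each partition $\lambda$ of $n$, so that*

(i) $\operatorname{End}_{S_n}S^\lambda=\mathbb Q$;

(ii) *$M^\lambda$ is the direct sum of one copy of $S^\lambda$ and copies of various $S^\mu$ with $\mu>\lambda$;*

(iii) *the restriction of $S^\lambda$ to $S_{n-1}$ is $\bigoplus_{\nu\to\lambda}S^\nu$.*

*Proof.* Put $\rho=(N-1,\dots,1,0)$ and $\chi^\alpha=\sum_{w\in S_N}\operatorname{sgn}(w)\,\eta^{\alpha+\rho-w\rho}$. The scalar product $\langle\eta^\alpha,\eta^\beta\rangle$ counts orbits on pairs of words, so it is the coefficient of $x^\alpha y^\beta$ in $\prod_{i,j}(1-x_iy_j)^{-1}$. Hence $\langle\chi^\lambda,\chi^\mu\rangle$ is the coefficient of $x^{\lambda+\rho}y^{\mu+\rho}$ in Cauchy's determinant
$$\frac{\prod_{i<j}(x_i-x_j)(y_i-y_j)}{\prod_{i,j}(1-x_iy_j)}=\det\Big(\frac1{1-x_iy_j}\Big).$$
This coefficient is $\delta_{\lambda\mu}$, because $\lambda+\rho$ and $\mu+\rho$ are strictly decreasing.

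For $w\ne1$ we have $\lambda+\rho-w\rho>\lambda$, and sorting a vector into decreasing order cannot lower it. So the $\chi^\lambda$ are unitriangular integer combinations of the $\eta^\mu$. Inverting gives $\eta^\lambda\in\chi^\lambda+\sum_{\mu>\lambda}\mathbb Z\chi^\mu$. Now $\chi^\lambda$ is an integer combination of characters of rational modules, and $\langle\chi^\lambda,\chi^\lambda\rangle=\langle\chi^\lambda,\eta^\lambda\rangle=1$. It is therefore the character of a simple module $S^\lambda$, and (i) and (ii) hold. These modules are as numerous as the conjugacy classes, so there are no others. By (ii) the labelling does not depend on $N$.

Classifying words by their first letter shows that $\eta^\alpha$ restricts to $\sum_i\eta^{\alpha-\epsilon_i}$, where the $\epsilon_i$ are the unit vectors. Thus $\chi^\lambda$ restricts to $\sum_i\chi^{\lambda-\epsilon_i}$. If $\lambda-\epsilon_i$ is not a partition, then $\lambda-\epsilon_i+\rho$ has two equal entries or a negative entry, and the terms of $\chi^{\lambda-\epsilon_i}$ cancel in pairs or all vanish. This gives (iii). $\square$

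## 3. Projections in the Hecke algebra

From now on $H=R\otimes\mathcal H_n$ and $A=\mathbb QS_n$. A bar denotes the substitution $q=1$, which maps $R$ to $\mathbb Q$ and $H$ to $A$. The defining relations of $H$ are unchanged when read backwards, so $T_w^*=T_{w^{-1}}$ defines an anti-automorphism. Call $a\in H$ a **projection** if $a^2=a=a^*$.

Give $H$ the symmetric bilinear form for which the $T_w$ are orthonormal, and call $(v,v)$ the *norm* of $v$. If $\ell(sw)>\ell(w)$, then left multiplication by $T_s$ acts on the span of $T_w,T_{sw}$ by
$$\begin{pmatrix}0&1\\1&q-q^{-1}\end{pmatrix}.$$
We use two properties of this matrix.

First, it is symmetric. This gives the first of the identities
$$(hx,y)=(x,h^*y),\qquad (xh,y)=(x,yh^*)\qquad(h,x,y\in H),\tag{1}$$
and the second follows because $*$ preserves the form.

Second, it multiplies $T_w+qT_{sw}$ by $q$. Hence $m_\lambda=\sum_{w\in S_\lambda}q^{\ell(w)}T_w$ satisfies $T_wm_\lambda=q^{\ell(w)}m_\lambda$ for all $w\in S_\lambda$. So $m_\lambda^2=c_\lambda m_\lambda$, where
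$$c_\lambda=\sum_{w\in S_\lambda}q^{2\ell(w)}=\prod_i(\lambda_i)_{q^2}!$$
is a unit of $R$. Thus $p_\lambda=m_\lambda/c_\lambda$ is a projection. As $\bar p_\lambda$ is the average over $S_\lambda$, we have $A\bar p_\lambda\cong M^\lambda$.

**Lemma 3.1.** *A symmetric idempotent matrix $\pi$ over $R$ has the same rank as $\bar\pi$. If this rank is one, then the image of $\pi$ is $Rv$ for a vector $v$ whose norm is a unit.*

*Proof.* In characteristic zero the rank of an idempotent matrix is its trace. The trace of $\pi$ is thus an integer, and setting $q=1$ does not change it.

Suppose the rank is one. Divide a nonzero vector of the image by the greatest common divisor of its coordinates. The result $v$ is still fixed by $\pi$, and it spans the image over $R$ because its coordinates are relatively prime. For each standard basis vector $b$ we then have $\pi b\in Rv$, so
$$(b,v)=(b,\pi v)=(\pi b,v)\in R\,(v,v).$$
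Thus $(v,v)$ divides every coordinate of $v$, and is a unit. $\square$

**Corollary 3.2.** *Let $a,b\in H$ be projections. If $\bar aA\bar b=0$, then $aHb=0$. If $\dim\bar aA\bar b=1$, then $aHb=Rv$ with $(v,v)$ a unit, and when $a=b$ we may take $v=a$.*

*Proof.* By (1), the lemma applies to the map $h\mapsto ahb$. For the last assertion write $a=cv$, with $c\neq0$. Then $cv=c^2v^2\in c^2Rv$, so $c$ is a unit. $\square$

## 4. The construction of the blocks

Theorem 1.1 is contained in the following more precise statement.

**Theorem 4.1.** *There are projections $e_\lambda\in H$, one for each partition $\lambda$ of $n$, such that $W_\lambda=He_\lambda$ and $B_\lambda=He_\lambda H$ have the following properties.*

(i) *$W_\lambda$ has an orthogonal $R$-basis $v_\tau$, indexed by the standard tableaux of shape $\lambda$, whose norms are units.*

(ii) *Left multiplication is an isomorphism $B_\lambda\to\operatorname{End}_RW_\lambda$. The diagonal matrix units $E_\tau\in B_\lambda$ for the basis in (i) are projections, and $A\bar E_\tau\cong S^\lambda$.*

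(iii) $H=\bigoplus_\lambda B_\lambda$.

*Proof.* We first note a consequence of (i) and (ii) for a given $\lambda$. The projection $z_\lambda=\sum_\tau E_\tau$ is the identity element of the ideal $B_\lambda$. It is central in $H$, since $hz_\lambda=z_\lambda hz_\lambda=z_\lambda h$. So $A\bar z_\lambda$ is a nonzero two-sided ideal and a sum of copies of $S^\lambda$. In other words, $\bar z_\lambda$ is the primitive central idempotent of $A$ belonging to $S^\lambda$. By Corollary 3.2, two such elements with $\lambda\ne\mu$ satisfy $z_\lambda z_\mu=0$.

The theorem is trivial for $n=1$. Assume it for $n-1$, and extend the coefficients of $\mathcal H_{n-1}$ to $R$. We prove (i) and (ii) by descending induction on $\lambda$. Given the $z_\mu$ for $\mu>\lambda$, set
$$e=e_\lambda=p_\lambda\Big(1-\sum_{\mu>\lambda}z_\mu\Big).$$
This is a projection, and $A\bar e\cong S^\lambda$ by Theorem 2.1(ii). Hence $\dim\bar eA\bar e=1$ by Theorem 2.1(i), and Corollary 3.2 gives
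$$eHe=Re.\tag{2}$$

(i) The theorem for $n-1$ gives a decomposition $1=\sum_\kappa E_\kappa$ into mutually annihilating projections, indexed by the standard tableaux with $n-1$ boxes. By (1), $He$ is the orthogonal direct sum of the $E_\kappa He$. If $\kappa$ has shape $\nu$, then
$$\bar E_\kappa A\bar e\cong\bar E_\kappa S^\lambda\cong\operatorname{Hom}_{S_{n-1}}(S^\nu,S^\lambda).$$
By Theorem 2.1 this has dimension one if $\nu\to\lambda$, and is zero otherwise. In the first case $\kappa=\tau'$ for a unique $\tau$ of shape $\lambda$. Corollary 3.2 now shows that the nonzero summands are $E_{\tau'}He=Rv_\tau$, with $(v_\tau,v_\tau)$ a unit.

(ii) For distinct tableaux $\sigma,\tau$ of shape $\lambda$ we have $v_\sigma^*v_\tau=0$, because $E_{\sigma'}E_{\tau'}=0$. By (2), $v_\tau^*v_\tau=\gamma_\tau e$ for some $\gamma_\tau\in R$. This scalar is a unit, since
$$(v_\tau,v_\tau)=(v_\tau e,v_\tau)=(e,v_\tau^*v_\tau)=\gamma_\tau(e,e).$$
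The elements
$$E_{\sigma\tau}=\gamma_\tau^{-1}v_\sigma v_\tau^*$$
span $(He)(He)^*=B_\lambda$. Moreover $E_{\sigma\tau}$ sends $v_\tau$ to $v_\sigma$ and kills the other basis vectors. Thus $B_\lambda\to\operatorname{End}_RW_\lambda$ carries a spanning family to a basis, and is an isomorphism. The element $E_\tau=E_{\tau\tau}$ is visibly a projection. With $x=v_\tau$ and $y=\gamma_\tau^{-1}v_\tau^*$ we have $E_\tau=xy$ and $e=yx$. Right multiplication by $\bar x$ and by $\bar y$ therefore gives inverse isomorphisms between $A\bar E_\tau$ and $A\bar e\cong S^\lambda$.

(iii) When all the $z_\lambda$ have been constructed, the projection $1-\sum_\lambda z_\lambda$ vanishes at $q=1$. It is zero by Corollary 3.2, so $H=\bigoplus_\lambda Hz_\lambda=\bigoplus_\lambda B_\lambda$. $\square$

This proves Theorem 1.1. By extension of scalars the same decomposition holds over every commutative ring in which $q$ and $n_{q^2}!$ are invertible, for instance over $\mathbb Z[1/n!]$ with $q=1$. When that ring is a field, the $W_\lambda$ become a complete set of pairwise non-isomorphic, absolutely simple modules.

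## 5. The global solution

*Proof of Corollary 1.2.* Put $q=1+t$. The algebra $\mathbb Z[[t]]\otimes\mathcal H_n$ is free on the $T_w$ and reduces to $\mathbb ZS_n$ modulo $t$, so it is a deformation of $\mathbb ZS_n$. Let $S$ consist of the powers of $n_{q^2}!$. Then $S^{-1}\mathbb Z[[t]]$ is an $R$-algebra. By Theorem 1.1 the deformation becomes a direct sum of matrix algebras over it, and so is separable. Finally, every element of $S$ is a monic polynomial in $t$, so no rational prime divides it. $\square$

In particular $\mathbb F_p((t))$ is an $R$-algebra for every prime $p$, and the resulting deformation of $\mathbb F_pS_n$ has the same block sizes as $\mathbb CS_n$.

## 6. Idempotents and tensor space

The proofs being complete, we identify our idempotents and modules with those of [GS].

The elements $E_\tau$ and $z_\lambda E_{\tau'}$ of $B_\lambda$ act alike on $W_\lambda$, so they are equal. By induction,
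$$E_\tau=z_{\lambda^{(1)}}z_{\lambda^{(2)}}\cdots z_{\lambda^{(n)}}.$$
These are the canonical idempotents of [GS, §6] and [DLS]. The lines $Rv_\tau$ involve no choices. To fix $v_\tau$ itself, require its coordinates to be relatively prime in $\mathbb Z[q]$, and the lexicographically first nonzero one to have positive leading coefficient.

Let $V$ be free over $R$ on $x_1,\dots,x_d$, and take the words in these letters as an orthonormal basis of $V^{\otimes n}$. In Jimbo's representation [Ji], normalized as in [GS], the generator $T_{(i,i+1)}$ acts in places $i,i+1$ by
$$x_ax_a\mapsto qx_ax_a,\qquad x_bx_a\mapsto x_ax_b,\qquad x_ax_b\mapsto x_bx_a+(q-q^{-1})x_ax_b\qquad(a<b).$$
Its matrix is symmetric, so projections act by symmetric idempotent matrices. The span $V(\alpha)$ of the words of content $\alpha$ specializes to $M^\alpha$.

The raising operators $X_i$ of $U_qsl_d$ are $H$-linear maps $V(\alpha)\to V(\alpha+\epsilon_i-\epsilon_{i+1})$ which specialize to those of $sl_d$. Let $V(\lambda;0)$ be their common kernel in $V(\lambda)$. For this comparison only, we use classical Schur–Weyl duality: the $S^\lambda$ occurring in $(\mathbb Q^d)^{\otimes n}$ are those with at most $d$ parts, and for each of these the highest weight vectors of weight $\lambda$ form one copy of $S^\lambda$.

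**Proposition 6.1.** *If $\lambda$ has more than $d$ parts, then $z_\lambda V^{\otimes n}=0$. Otherwise $V(\lambda;0)=z_\lambda V(\lambda)\cong W_\lambda$. This module is the orthogonal direct sum of the lines $E_\tau V(\lambda)$, each spanned by a vector whose norm is a unit.*

*Proof.* The first assertion holds at $q=1$, hence over $R$ by Lemma 3.1. Suppose that $\lambda$ has at most $d$ parts. By the same lemma, the rank of $E_\tau$ on $V(\alpha)$ is the multiplicity of $S^\lambda$ in $M^\alpha$. For $\alpha=\lambda$ this is one, which gives the stated decomposition of $z_\lambda V(\lambda)$. As $B_\lambda$ is a matrix algebra, $z_\lambda V(\lambda)\cong W_\lambda\otimes_R E_\tau V(\lambda)\cong W_\lambda$.

For $\alpha=\lambda+\epsilon_i-\epsilon_{i+1}$ the multiplicity is zero by Theorem 2.1(ii). So every $X_i$ kills $z_\lambda V(\lambda)$. The dimension of a kernel cannot decrease under specialization, so $V(\lambda;0)$ has rank at most $f_\lambda$. Its summand $(1-z_\lambda)V(\lambda;0)$ is then torsion-free of rank zero, and vanishes. $\square$

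## 7. Afterword: the coefficient ring and other groups

The inversion of $n_{q^2}!$ cannot be avoided. Over a field in which it vanishes, $m_{(n)}$ spans a nonzero ideal of square zero. Passing to residue fields, we see that $n_{q^2}!$ is a unit in every commutative ring over which $\mathcal H_n$ is separable.

The matrix of §3 is available for the Hecke algebra of any finite Coxeter group. What is special to $S_n$ is Theorem 2.1, in particular that the parabolic permutation modules reach the simple modules one at a time. Other methods solve the Donald–Flanigan problem for all but six of the finite reflection groups [GGS], for the quaternion group [BG], and for an infinite family of metacyclic groups [AG]. As far as we know, the general conjecture is still open.
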